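\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\widetilde{\mathcal{R}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\title{On the Prym map and the product loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fibre product of Beauville's extended Prym map with a product map $\A_{g_1}\times\dots\times\A_{g_k}\to\A_g$, $k\geq 2$. Drakengren proved that the analogous fibre product for the Torelli map is always reduced, and asked whether the same holds for the Prym map. We show that it is reduced if and only if $g_1=\dots=g_k=1$. In the other cases we find nilpotent elements whose order grows linearly with the largest $g_i$.
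\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\A_g$ be the moduli stack of complex principally polarized abelian varieties of dimension $g$. A partition $g=g_1+\dots+g_k$, with $k\geq 2$ and all $g_i\geq1$, gives a product map
$$\A_{g_1}\times\dots\times\A_{g_k}\longrightarrow\A_g .$$
One can study the class of its image by pulling it back to a moduli space of curves. The intersection is usually not of the expected dimension, so the computation requires its scheme structure.

For the Torelli map on curves of compact type, Canning, Oprea and Pandharipande \cite{COP} proved that the fibre product with $\A_1\times\A_{g-1}$ is reduced. This is a step in their proof that the class of $\A_1\times\A_5$ is not tautological. Drakengren \cite{Dr} then proved that the fibre product is reduced for every partition.

Prym varieties form a larger family. Let $\RR_{g+1}$ be the stack of Beauville's allowable double covers of curves of genus $g+1$, and let $\mathcal P:\RR_{g+1}\to\A_g$ be the extended Prym map \cite{Be}. Set
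$$\F_{g_1,\dots,g_k}:=\RR_{g+1}\times_{\A_g}(\A_{g_1}\times\dots\times\A_{g_k}).$$
The covers with decomposable Prym variety were studied by Mumford \cite[\S7]{Mu} in the smooth case and by Beauville \cite[\S\S4--5]{Be} in general. In \cite[\S1.5, Question 1]{Dr} it is asked whether $\F_{g_1,\dots,g_k}$ is reduced. We answer this question for every partition.

\begin{teo}\label{main}
The stack $\F_{g_1,\dots,g_k}$ is reduced if and only if $g_1=\dots=g_k=1$.
\end{teo}

In particular the fibre product with $\A_1\times\A_{g-1}$ is non-reduced for all $g\geq3$. Nilpotents already occur at \'etale covers of curves of compact type, and their order is unbounded. More precisely, after reordering the factors, we have the following.

\begin{teo}\label{nilp}
Assume $g_2\geq2$ and let $m$ be an integer with $1\leq m\leq (2g_2+2)/5$. There is a point of $\F_{g_1,\dots,g_k}$, given by an \'etale double cover of a curve of compact type, whose complete local ring contains an element $h$ with $h^m\neq0$ and $h^{m+1}=0$. If $2m<g_2$, this ring is isomorphic to
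$$\C[[s_1,\dots,s_m,y_1,\dots,y_m,w_1,\dots,w_n]]/(s_i^2,\ s_iy_i\ :\ 1\leq i\leq m),$$
where $n=2g_1+2g_2+1+\sum_{j\geq3}(3g_j-1)$.
\end{teo}

The ring displayed above has one minimal prime and $2^m-1$ embedded primes.

The difference from the Torelli map comes from base points. When a separating node is smoothed, the first variation of a mixed period is the product of the values of two forms at the node. The canonical system of a smooth curve of positive genus has no base points, but the forms belonging to a factor of a Prym variety can have a common zero. We attach a curve of genus two at such a zero. The first variation then vanishes and the second does not, which produces an equation $s^2=0$.

For products of elliptic curves we have to treat all allowable covers, including those which are not of compact type. We list the possible components and show that, after grouping some of them in pairs, each edge of the dual graph lies on at most one cycle. An algebraic lemma removes the separating nodes from the problem. The remaining equations become monomials and binomials in suitable coordinates.

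In Section \ref{prelim} we recall allowable covers and give the expansion of their periods in plumbing coordinates. In Section \ref{nonred} we prove Theorem \ref{nilp}. In Section \ref{red} we treat products of elliptic curves and complete the proof of Theorem \ref{main}.

\section{Notations and preliminary results}\label{prelim}

\subsection{Allowable covers}\label{allow}
A point of $\RR_{g+1}$ is a stable curve $\tC$ of genus $2g+1$ with an involution $\iota$ satisfying the conditions of \cite[Lemma 5.1]{Be}. The fixed points of $\iota$ are nodes whose branches are not exchanged, and $\iota$ exchanges as many pairs of nodes as pairs of components. Set $C=\tC/\iota$, and let $N$ be the normalization of $\tC$. A component or a node of $C$ is \emph{split} if it has two preimages. The other nodes are \emph{ramified}. The genus of a component means its geometric genus.

The dual graph of $C$ is connected, and there are as many split nodes as split components. Hence $C$ consists of a connected subcurve, which we call the \emph{core}, and of trees of smooth split components, each attached to the core at one point. There are two possibilities for the core.
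\begin{enumerate}
\item[(A)] It is a cycle of split components, possibly of length one.
\item[(B)] It is the union of all non-split components, and all its nodes are ramified.
\end{enumerate}

The Prym variety $P$ of the cover has cotangent space $V=H^0(N,K_N)^-$. For any small deformation $\tC_t$ of the cover there is a natural identification
$$H^1(\tC_t,\C)^-=H^1(N,\C)^-=V\oplus\overline V .$$
If $\tC_t$ is smooth, the lattice of $P$ is $H_1(\tC_t,\Z)^-$, and the principal polarization is half the intersection form. The Jacobian of the normalization of a split component is a principally polarized factor of $P$.

\subsection{Local equations}
Over each node $e$ of $C$ choose a node of $\tC$. We call its two preimages $p,p^*\in N$ the \emph{branches} of $e$. Let $w$ denote coordinates on the deformation space of $(N,\iota)$ marked by the preimages of the nodes, and let $N_w$ be the deformed curve. Choose local coordinates at the marked points which depend holomorphically on $w$, are compatible with $\iota$, and are odd at the fixed points.

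The plumbings $zz^*=s_e$, performed equivariantly, give a universal deformation $\tC_t$ of the cover, with $t=(w,s)$ (cf.\ \cite[Ch.~XI]{ACG}). We write
$$\OO_0=\C[[w]],\qquad \OO=\OO_0[[s]],$$
and we denote by $\mm$ the maximal ideal of $\OO$.

For $\omega\in V$ let $\omega_t$ be the anti-invariant holomorphic form on $\tC_t$ whose class lies in $\omega+\overline V$. Using the cup product on $H^1(N,\C)$, set
$$\tau(\omega,\psi)=\langle[\omega_t],[\psi]\rangle\in\mm,\qquad\omega,\psi\in V.$$
This symmetric form is the Prym map in the standard bounded coordinates on the Siegel space centred at $P$. We write $\omega_w$ and $\tau_w$ for the restrictions to $s=0$. Up to a non-zero constant, the differential of $\tau_w(\omega,\psi)$ at the origin is the invariant quadratic differential $\omega\psi$ on $N$.

A point of $\F_{g_1,\dots,g_k}$ is a cover together with a decomposition of $P$. It determines a decomposition $V=V_1\oplus\dots\oplus V_k$. The decomposition of $P$ deforms exactly where $\tau$ is block diagonal. So the complete local ring of the stack at this point is $\OO/I$, where
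\begin{equation}\label{ideal}
I=\big(\tau(\omega,\psi)\ :\ \omega\in V_i,\ \psi\in V_j,\ i\neq j\big).
\end{equation}

\subsection{The forms $\eta_p$ and the expansion of the periods}
Let $p$ be a branch with coordinate $z$, and let $n\geq1$. If $\iota p=p$ we always take $n$ odd. There is a unique anti-invariant form $\eta_p^n$ on $N_w$ which is holomorphic outside $\{p,\iota p\}$, has principal part $z^{-n-1}dz$ at $p$, and has class in $\overline V$. We set $\eta_p=\eta_p^1$. This is the anti-invariant version of the form used in \cite{CPT} to compute the second fundamental form of the Torelli map.

For a meromorphic form $\varphi$, let $c_n(\varphi,p)$ be the coefficient of $z^{n-1}dz$ in its expansion at $p$, and write $\varphi(p)=c_1(\varphi,p)$.

A \emph{walk} is a sequence of branches $p_1,\dots,p_r$, $r\geq1$, such that $p_l^*$ and $p_{l+1}$ lie over the same component of $C$. In other words it is a walk in the dual graph. We write $e_l$ for the node of $p_l$.

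The next formula is the anti-invariant part of the plumbing expansion of Fay \cite{Fay}, Yamada \cite{Ya} and Hu--Norton \cite{HN}. For Jacobians of curves of compact type it is written with the present normalization in \cite[\S3.2]{Ch}. We include the argument.

\begin{prop}\label{walks}
The difference $\tau(\omega,\psi)-\tau_w(\omega,\psi)$ is the sum, over all walks and all $n_1,\dots,n_r\geq1$, of the terms
$$(-1)^r\frac{\kappa_{e_r}}{n_r}\,s_{e_1}^{n_1}\cdots s_{e_r}^{n_r}\;
c_{n_1}(\omega_w,p_1)\prod_{l=1}^{r-1}c_{n_{l+1}}\big(\eta^{n_l}_{p_l^*},p_{l+1}\big)\;c_{n_r}(\psi_w,p_r^*).$$
Here $\kappa_e$ is a non-zero constant which depends only on whether $e$ is split or ramified.
\end{prop}

\begin{proof}
An anti-invariant form has zero period on every vanishing cycle. So on the neck $zz^*=s_e$ we can write
$$\omega_t=\sum_{n\geq1}a_n(p)z^{n-1}dz+\sum_{n\geq1}a_n(p^*)(z^*)^{n-1}dz^*,\qquad a_n(p),a_n(p^*)\in\OO .$$
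At a ramified node only odd $n$ occur. Moreover $(z^*)^{n-1}dz^*=-s_e^nz^{-n-1}dz$. Thus, modulo any power of the ideal $(s)$, we can view $\omega_t$ as a meromorphic form on $N_w$, and
\begin{equation}\label{rec}
\omega_t=\omega_w-\sum_{p,n}s_e^n\,a_n(p)\,\eta^n_{p^*}.
\end{equation}
Indeed, the difference of the two sides has no poles and has class in $\overline V$.

Now $a_n(p)=c_n(\omega_t,p)$, so \eqref{rec} can be substituted into itself, and each substitution raises the order in $s$. It remains to pair with $\psi$. Since $\overline V$ is isotropic, the bilinear relations give
$$\langle[\eta_p^n],[\psi]\rangle=\langle[\eta_p^n],[\psi_w]\rangle=\frac{\kappa_e}{n}\,c_n(\psi_w,p).\qedhere$$
\end{proof}

\section{The fibre product is not reduced if some $g_i\geq2$}\label{nonred}

Let $g_2$ and $m$ be as in Theorem \ref{nilp}. Set $a=g_1$ and $b=g_2-2m$. The assumptions give $b\geq0$ and $m\leq 2b+2$. Choose coprime squarefree polynomials $F_1,F_2$ of degrees $2a+2$ and $2b+2$, and consider the smooth curves
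\begin{equation}\label{klein}
H_i:\ v_i^2=F_i(x),\qquad \widetilde R=H_1\times_{\PP^1}H_2,\qquad R:\ v^2=F_1(x)F_2(x).
\end{equation}
The double cover $\widetilde R\to R$ given by $v=v_1v_2$ is \'etale, and its Prym variety is $JH_1\times JH_2$ \cite[\S7]{Mu}. We attach to $R$ the following smooth curves.
\begin{itemize}
\item Curves $X_1,\dots,X_m$ of genus two. A non-Weierstrass point of $X_i$ is glued to the point of $R$ over a root of $F_2$, and the $m$ roots are distinct.
\item Curves $Y_3,\dots,Y_k$ of genera $g_3,\dots,g_k$, glued to distinct points of $R$ which do not lie over roots of $F_2$.
\end{itemize}
The resulting curve $C$ is stable, of compact type and of genus $g+1$. Attaching two copies of each tail to $\widetilde R$ gives an allowable \'etale cover of $C$, with Prym variety
$$JH_1\times\big(JH_2\times JX_1\times\dots\times JX_m\big)\times JY_3\times\dots\times JY_k .$$
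This defines a point of $\F_{g_1,\dots,g_k}$, with $V_1=\langle x^jdx/v_1 : 0\leq j<a\rangle$.

Call $s_i$ and $u_j$ the parameters of the nodes on $X_i$ and on $Y_j$. Let $p_i\in\widetilde R$ and $p_i^*$ be the branches of the node on $X_i$. Consider the proper ideals of $\OO_0$
\begin{align*}
\mathfrak a&=\big(\tau_w(\omega,\psi):\omega\in V_1,\ \psi\in H^0(K_{H_2})\big),\\
\mathfrak b_i&=\big(\omega_w(p_i):\omega\in V_1\big),
\end{align*}
and set $\qq=(s_1^2,\dots,s_m^2)$.

\begin{prop}\label{eq}
At this point the ideal \eqref{ideal} is
$$I=(u_3,\dots,u_k)+\qq+\mathfrak a\OO+\sum_{i=1}^m s_i\mathfrak b_i\OO .$$
\end{prop}

\begin{proof}
Let $j\geq3$. By Proposition \ref{walks}, each generator of $I$ involving $V_j$ is divisible by $u_j$. The common zeros of $V_1$ on $\widetilde R$ are the ramification points of $\widetilde R\to H_1$, which lie over the roots of $F_2$. So we can choose $\omega\in V_1$ and $\psi\in V_j$ which do not vanish at the node on $Y_j$. Then $\tau(\omega,\psi)$ is $u_j$ times a unit. Hence $u_j\in I$, and we may set all the $u_j$ equal to zero.

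Let $\omega\in V_1$. A walk from $R$ to $R$ crosses each node an even number of times, so
\begin{equation}\label{root}
\tau(\omega,\psi)\equiv\tau_w(\omega,\psi)\pmod{\qq},\qquad \psi\in H^0(K_{H_2}).
\end{equation}
A walk from $R$ to $X_i$ of length greater than one contributes an element of $s_i\qq$. So for $\psi\in H^0(K_{X_i})$, up to a non-zero constant,
\begin{equation}\label{tail}
\tau(\omega,\psi)\equiv s_i\,c_1(\omega_w,p_i)\,c_1(\psi_w,p_i^*)+\frac{s_i^2}{2}\,c_2(\omega_w,p_i)\,c_2(\psi_w,p_i^*)\pmod{s_i\qq}.
\end{equation}

Since $p_i^*$ is not a Weierstrass point, the $2\times2$ matrix formed by the coefficients $c_1,c_2$ of a basis of $H^0(K_{X_i})$ is invertible over $\OO_0$. Therefore both $s_ic_1(\omega_w,p_i)$ and $s_i^2c_2(\omega_w,p_i)$ lie in $I+s_i\qq$.

The form $\omega=dx/v_1$ has a simple zero at every $p_i$, so for this form $c_2(\omega_w,p_i)$ is a unit. We obtain $\qq\subset I+\mm\qq$, and Nakayama's lemma gives $\qq\subset I$. Modulo $\qq$, the elements \eqref{root} generate $\mathfrak a\OO$ and the elements \eqref{tail} generate $s_i\mathfrak b_i\OO$.
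\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
By Proposition \ref{eq}, setting $w=0$ gives a surjection
$$\OO/I\longrightarrow\C[s_1,\dots,s_m]/(s_1^2,\dots,s_m^2).$$
Hence $h=s_1+\dots+s_m$ satisfies $h^m=m!\,s_1\cdots s_m\neq0$ in $\OO/I$. Since $\qq\subset I$, we also have $h^{m+1}=0$.

Now assume $2m<g_2$, that is $b\geq1$. The ideal $\mathfrak a$ vanishes on the smooth locus where $R$ remains hyperelliptic, because the construction \eqref{klein} deforms along it. The differentials of the generators of $\mathfrak a$ span the space
$$\big\langle x^j(dx)^2/v\ :\ 0\leq j\leq a+b-2\big\rangle .$$
This is the $(-1)$-eigenspace of the hyperelliptic involution on $H^0(R,2K_R)$, which is the conormal space of that locus. So $\mathfrak a$ is its ideal.

On this locus, let $y_i$ be a coordinate for the position of $p_i$ which vanishes when $p_i$ lies over a Weierstrass point. The forms $\omega_w$, $\omega\in V_1$, are pulled back from the deformation of $H_1$. They all vanish at $p_i$ when $y_i=0$, and one of them has a simple zero there. Thus $\mathfrak a+\mathfrak b_i=\mathfrak a+(y_i)$, which gives the stated presentation. The remaining coordinates are the $2a+2b+1$ moduli of $R$, four moduli for each pointed $X_i$, and $3g_j-1$ moduli for each $Y_j$ with its attachment. Their number is $n$.
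\end{proof}

\begin{remark}
The smallest case is $(g_1,g_2)=(1,2)$. Here $C$ is the union of two curves of genus two, $\mathfrak a=0$, and $\mathfrak b_1$ is generated by a coordinate $y$. The equations of $\F_{1,2}$ are $s^2=sy=0$.
\end{remark}

\section{The fibre product is reduced for products of elliptic curves}\label{red}

In this section we prove the remaining part of Theorem \ref{main}.

\begin{teo}\label{ell}
The stack $\F_{1,\dots,1}$ is reduced.
\end{teo}

Fix an allowable cover with $P=E_1\times\dots\times E_g$. Let $\omega_i$ generate $V_i$. The forms $\omega_i$ are an orthogonal basis of $V$ for the Hodge inner product. We say that a subcurve \emph{carries} $\omega_i$ if $\omega_i$ vanishes identically over all the other components.

The decomposition of $P$ into indecomposable factors is unique. Hence every split component has genus at most one. If it has genus one, it carries one of the $\omega_i$, and the other forms vanish on it.

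\subsection{The components of the core}

\begin{prop}\label{blocks}
The components of the core can be grouped into \emph{blocks} so that each $\omega_i$ is carried either by a block or by an elliptic component of a tree. Each block is of one of the following types, where $\Gamma$ is the part of $N$ lying over it.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
type & description & forms carried\\
\hline
$1$ & a split rational component & $0$\\
$2$ & a split elliptic component & $1$\\
$3$ & $\Gamma=\PP^1$, $\iota z=-z$ & $0$\\
$4$ & $\Gamma$ elliptic, $\iota$ a translation & $0$\\
$5$ & $\Gamma$ elliptic, $\iota z=-z$ & $1$\\
$6$ & $\Gamma$ of genus $2$, $\iota$ with two fixed points & $1$\\
$7$ & $\Gamma$ of genus $3$, $\iota$ without fixed points & $1$\\
$8$ & $\Gamma$ connected & $2$\\
$9$ & $\Gamma$ two elliptic curves, $\iota z=-z$ on each & $2$\\
\hline
\end{tabular}
\end{center}
Let $G$ be the graph whose vertices are the blocks and whose edges are the nodes of the core. Each edge of $G$ lies on exactly one cycle.

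For types $8$ and $9$ the two forms have no common zero. If $p,q$ are the two branches of such a block on a cycle of $G$, neither form vanishes at $p$ or $q$, and their ratio takes opposite values at $p$ and $q$.
\end{prop}

\begin{proof}
In case (A) of \S\ref{allow} the blocks have type $1$ or $2$, and $G$ is a cycle. Assume that we are in case (B).

Integrating the forms $2\omega$, $\omega\in V$, along paths in $\tC$ defines the Abel--Prym map $\tC\to P$. It is well defined because a loop lifts to a loop $\gamma$ on a smoothing, and $2\int_\gamma\omega=\int_{\gamma-\iota\gamma}\omega$. Let $\pi_i:\tC\to E_i$ be its $i$-th component. Then $\omega_i$ is the pull-back of a form on $E_i$.

The total degree of $\pi_i$ is two. To see this, take a basis $\alpha,\beta$ of $H_1(E_i,\Z)\subset H_1(\tC_t,\Z)^-$ with $\alpha\cdot\beta=2$. On the smoothing $\tC_t$, the pull-backs of the dual basis are Poincar\'e dual to $\beta$ and $\alpha$, up to sign.

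Suppose that $\pi_i$ has degree one on the normalized preimage $\Gamma'$ of a component of the core. Then it has degree one on a second such curve $\Gamma''$, and it is constant elsewhere. Both curves are isomorphic to $E_i$, and $\iota$ acts on them as $-1$. Some $\omega_j$ with $j\neq i$ is non-zero on $\Gamma'\cup\Gamma''$. By orthogonality, $\omega_j=c\,\omega_i$ on $\Gamma'$ and $\omega_j=-c\,\omega_i$ on $\Gamma''$, with $c\neq0$. So $\pi_j$ also has degree one on both curves. It follows that the pair carries $\omega_i$ and $\omega_j$, and that the other forms vanish on it. We make this pair a block of type $9$.

Every other component of the core is a block by itself. On it each $\pi_i$ is constant or has degree two. If the component has genus $\gamma$ and $2n$ branch points, it therefore carries exactly $\gamma-1+n$ of the forms. When this number is $0$ or $1$ we get the types $3$ to $7$.

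Let $B$ be a block carrying $\omega_i$, and consider a connected piece of the topological graph $G$ with the vertex $B$ removed. It is attached to $B$ at a positive even number of branches, since every vertex has even valence. These branches have the same image under $\pi_i$, because $\pi_i$ is constant on the components outside $B$ and the nodes of the core are ramified. As $\pi_i$ has degree two, there are exactly two of them, $p$ and $q$. For type $9$ they lie on different components. Blocks carrying no form have valence at most two. So every maximal $2$-connected subgraph of $G$ is a cycle. A graph with even valences has no bridges, and the statement on $G$ follows.

Finally, suppose that a connected $\Gamma$ carries at least two forms. For each of them let $\sigma_i$ be the involution of the double cover $\pi_i:\Gamma\to E_i$. By orthogonality $\sigma_i^*\omega_j=-\omega_j$ for $j\neq i$, so these involutions are distinct. The zeros of $\omega_i$ are the fixed points of $\sigma_i$. Stabilizers of points are cyclic, so two of the forms have no common zero.

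If $p,q$ are as above, then $\sigma_ip=q\neq p$ for all $i$. Hence no form carried by $\Gamma$ vanishes at $p$ or $q$, and each ratio $\omega_i/\omega_j$, $i\neq j$, takes opposite values there. This is impossible with three forms. If there are no such branches, $\iota$ acts freely on $\Gamma$. The Castelnuovo--Severi inequality for two bielliptic involutions gives $g(\Gamma)\leq5$, so again there are only two forms.
\end{proof}

\subsection{The separating nodes}

\begin{lem}\label{alg}
Let $t_1,\dots,t_n$ be elements of a commutative ring. Let $J$ be generated by elements $f_\alpha\prod_{e\in T_\alpha}t_e$, where $T_\alpha\subset\{1,\dots,n\}$. For $S\subset\{1,\dots,n\}$ set
$$K_S=(t_e: e\notin S)+(f_\alpha: T_\alpha\subset S).$$
Assume that, for all $S$ and all $e\in S$, multiplication by $t_e$ is injective modulo $K_S$. Then $J=\bigcap_SK_S$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $J'=J+(t_n)$, and let $J''\supset J$ be obtained by deleting $n$ from each $T_\alpha$. By induction $J'=\bigcap_{n\notin S}K_S$ and $J''=\bigcap_{n\in S}K_S$. In particular multiplication by $t_n$ is injective modulo $J''$. Write an element of $J'\cap J''$ as $h+t_nh'$ with $h\in J$. Then $t_nh'\in J''$, so $h'\in J''$ and $t_nh'\in J$.
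\end{proof}

Let $T$ be the set of separating nodes of $C$, that is, the nodes which are not nodes of the core. Let $T_{ij}\subset T$ consist of those which separate the carriers of $\omega_i$ and $\omega_j$. By Proposition \ref{walks},
$$\tau(\omega_i,\omega_j)=f_{ij}\prod_{e\in T_{ij}}s_e,\qquad f_{ij}\in\OO .$$
For $S\subset T$ set
$$K_S=(s_e:e\in T\smallsetminus S)+(f_{ij}:i\neq j,\ T_{ij}\subset S).$$
By Lemma \ref{alg}, Theorem \ref{ell} follows from the next statement.

\begin{prop}\label{KS}
If $K_S\neq\OO$, then $\OO/K_S$ is reduced, and the elements $s_e$, $e\in S$, are not zero divisors in it.
\end{prop}

From now on we fix $S$ with $K_S\neq\OO$, and we set $s_e=0$ for $e\in T\smallsetminus S$.

On $\PP^1$ the form $\eta_p$ has no zeros. So if two elliptic components of a tree are joined by a path through rational components, the corresponding $f_{ij}$ is a unit. Consequently $S$ contains no path between two elliptic components of the same tree.

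Call an index $i$ \emph{active at a block} $B$ in the following two cases.
\begin{itemize}
\item The block $B$ carries $\omega_i$. We then set $\varphi_i=\omega_i$.
\item The form $\omega_i$ is carried by a component of a tree attached to $B$, and the path from this component to $B$ lies in $S$. We then call $i$ a \emph{tail}. We set $\varphi_i=\eta_{x_i}$, taken at $w=0$, where $x_i$ is the branch on $B$ at which the tree is attached.
\end{itemize}
By the previous paragraph, the path of a tail passes only through rational components, and distinct tails are attached at distinct points of the core. Moreover $T_{ij}\subset S$ if and only if $i$ and $j$ are both active.

\begin{lem}\label{active}
At most two indices are active at a block $B$. Their forms $\varphi_i$ are regular and non-zero at all branches of edges of $G$ on $B$. If two indices $i,j$ are active at $B$, then:
\begin{enumerate}
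\item the ratio $\varphi_i/\varphi_j$ takes different values at the two branches of $B$ on any cycle of $G$ through $B$;
\item the differential of $f_{ij}|_{s=0}$ at the origin is non-zero, and it involves only the moduli of the pointed block $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i\neq j$ are active at $B$ and that $j$ is a tail. By Proposition \ref{walks}, $f_{ij}|_{s=0}$ is a unit times the value at $x_j$ of the deformation of $\varphi_i$. Since $K_S$ is proper, $\varphi_i(x_j)=0$. If this zero is simple, then (2) follows by moving $x_j$. We now go through the types.

\emph{Types $2,5,8,9$.} The forms carried by $B$ have no common zero, so there are no tails. For types $8$ and $9$, the non-vanishing and (1) are in Proposition \ref{blocks}. The differential in (2) is $\omega_i\omega_j\neq0$.

\emph{Type $1$.} The form $\eta_x$ has no zeros, so there is at most one tail.

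\emph{Type $3$.} Up to a constant,
$$\eta_x=\frac{z^2+x^2}{(z^2-x^2)^2}\,dz .$$
Its zeros are simple, and two tails satisfy $x_i^2=-x_j^2$. So there are at most two tails. At the branches $0$ and $\infty$, in the coordinates $z$ and $1/z$, this form has values $x^{-2}$ and $-1$. This gives (1).

\emph{Type $4$.} Here $G$ has no edges. If $\iota$ is translation by $\varepsilon$, then $\eta_x$ is proportional to $(\wp(z-x)-\wp(z-x+\varepsilon))\,dz$. It has four simple zeros, given by $2(z-x)=\varepsilon$. Three tails would give $0=3\varepsilon=\varepsilon$, so there are at most two.

\emph{Type $6$.} Write $\Gamma$ as $v^2=F(z^2)$, where $F$ is a cubic and $\iota(z,v)=(-z,v)$. The form carried by $B$ is $dz/v$. It has simple zeros at the two points at infinity, which are exchanged by $\iota$. So there is at most one tail, and its form is proportional to the exact form $dz$. Neither form vanishes at the fixed points $(0,\pm\sqrt{F(0)})$, and their ratio $v$ takes opposite values there.

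\emph{Type $7$.} Again $G$ has no edges. The cover is as in \eqref{klein}, with $\deg F_1=4$ and $F_2=(x-\lambda)(x-\lambda')$. The form $dx/v_1$ has simple zeros, which lie over the two points $x=\lambda$ and $x=\lambda'$ of $B$. A tail at the first point has form proportional to $d\big(v_2/(x-\lambda)\big)$, which does not vanish over the second point. So there is at most one tail.
\end{proof}

\subsection{The cycles of the core}
Call a block \emph{active} if some index is active at it. An inactive block lying on a cycle has type $1$ or $3$, so it is rational and has valence two.

Let $Z$ be a cycle of $G$ containing $\rho\geq2$ active blocks. They divide $Z$ into $\rho$ arcs. Let $M_{Z,1},\dots,M_{Z,\rho}$ be the products of the parameters $s_e$ along these arcs, and let $\mathfrak j_Z$ be the ideal they generate. We say that $Z$ is \emph{free} if $\rho=2$ and each of its two active blocks has only one active index. Otherwise we say that $Z$ is \emph{rigid}. Cycles with at most one active block will give no equations.

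\begin{proof}[Proof of Proposition \ref{KS}]
Let $i,j$ be active at distinct blocks. By Proposition \ref{blocks}, these blocks are joined by a unique shortest chain of cycles $Z_1,\dots,Z_r$. The block common to two consecutive cycles has valence at least four, so it is active. Every walk between the two blocks therefore contains a whole arc of each $Z_l$, and
\begin{equation}\label{prod}
f_{ij}\in\mathfrak j_{Z_1}\cdots\mathfrak j_{Z_r}.
\end{equation}
If the two blocks are the ends of an arc, with end branches $p$ and $p'$, exactly one walk contributes to the coefficient of the monomial of that arc in $f_{ij}$. This coefficient is a non-zero multiple of $\varphi_i(p)\varphi_j(p')$, since the other components crossed by the walk are rational. It is non-zero by Lemma \ref{active}.

\emph{Step 1: if $Z$ is rigid, then $\mathfrak j_Z\subset K_S$.}
Suppose first that $\rho\geq3$. Take $i,j$ active at the two ends of the $a$-th arc. A walk between these blocks contains either that arc or all the others. Hence $f_{ij}$ is a unit times $M_{Z,a}$ modulo $\mm\mathfrak j_Z$, and Nakayama's lemma applies.

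If $\rho=2$, one of the two blocks has two active indices $i,i'$. Let $j$ be active at the other block. Then $f_{ij}$ and $f_{i'j}$ are combinations of $M_{Z,1}$ and $M_{Z,2}$. After rescaling rows and columns by non-zero constants, the matrix of coefficients at the origin is
$$\begin{pmatrix}\varphi_i(p)&\varphi_i(q)\\ \varphi_{i'}(p)&\varphi_{i'}(q)\end{pmatrix},$$
where $p,q$ are the branches of the first block on $Z$. This matrix is invertible by Lemma \ref{active}.

\emph{Step 2: a free cycle gives a binomial.}
Let $i,j$ be the two active indices on a free cycle $Z$, and set $f_Z=f_{ij}$. Then
\begin{equation}\label{binom}
f_Z=u_1M_{Z,1}+u_2M_{Z,2}
\end{equation}
with units $u_1,u_2$. In particular $\mathfrak j_Z$ is generated by $M_{Z,1}$ modulo $f_Z$.

\emph{Step 3: two free cycles which meet give a monomial.}
Let $Z,Z'$ be distinct free cycles through a block $B$. This block has one active index and valence at least four, so it has type $5$. Write $\Gamma=\C/\Lambda$, and normalize the form carried by $B$ to be $dz$. The branches $p_1,p_2$ on $Z$ and $p_1',p_2'$ on $Z'$ are the four points of order dividing two. We may use translates of $z$ as local coordinates at them. Then $\eta_{p_a}=(\wp(z-p_a)+c)\,dz$ for some constant $c$.

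Let $i$ and $j$ be the other active indices on $Z$ and $Z'$. Let $\lambda_a$ and $\lambda'_b$ be the values at the origin of the units in \eqref{binom} for $Z$ and $Z'$. A path from the carrier of $\omega_i$ to that of $\omega_j$ is the concatenation at $B$ of paths contributing to $f_Z$ and to $f_{Z'}$. So Proposition \ref{walks} gives, up to a non-zero constant,
$$f_{ij}\equiv\sum_{a,b=1}^2\lambda_a\lambda'_b\,\eta_{p_a}(p'_b)\,M_{Z,a}M_{Z',b}\pmod{\mm\,\mathfrak j_Z\mathfrak j_{Z'}}.$$
Modulo $f_Z$ and $f_{Z'}$, the element $f_{ij}$ is thus a multiple of $M_{Z,1}M_{Z',1}$. The value of the multiplier at the origin is
$$\lambda_1\lambda_1'\sum_{a,b}(-1)^{a+b}\wp(p'_b-p_a)=2\lambda_1\lambda_1'\big(\wp(p_1'-p_1)-\wp(p_2'-p_1)\big).$$
This is non-zero, since $\wp$ takes distinct values at the three points of order two. So the multiplier is a unit.

\emph{Step 4: conclusion.}
Consider again a chain $Z_1,\dots,Z_r$. If it contains a rigid cycle $Z$, then $f_{ij}\in\mathfrak j_Z$ by \eqref{prod}. If all its cycles are free and $r\geq2$, then \eqref{prod} gives $f_{ij}\in(f_{Z_1},f_{Z_2},M_{Z_1,1}M_{Z_2,1})$. Hence $K_S$ is generated by:
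\begin{enumerate}
\item[(a)] one element $f_{ij}$ for each block with two active indices $i,j$;
\item[(b)] the monomials $M_{Z,a}$, for $Z$ rigid;
\item[(c)] the elements $f_Z$, for $Z$ free;
\item[(d)] the monomials $M_{Z,1}M_{Z',1}$, for distinct free cycles $Z,Z'$ which meet.
\end{enumerate}
By Lemma \ref{active}, the elements (a) can replace some of the coordinates $w$. Distinct cycles have no edge in common. So, after multiplying one parameter on each free cycle by a unit, we can replace the elements (c) by the binomials $M_{Z,1}-M_{Z,2}$. The generators are now polynomials in the new coordinates, and they do not involve the $s_e$ with $e\in S$. These parameters are therefore not zero divisors.

It remains to check that the polynomial ideal is radical, since the completion of a reduced algebra of finite type over $\C$ is reduced. The generators (a) and (b) are squarefree monomials in variables which do not occur in (c) and (d), so we may disregard them.

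For $Z$ free, consider the hypersurface $M_{Z,1}=M_{Z,2}$ in the affine space of the edges of $Z$. It is integral, so the function $\mu_Z=M_{Z,1}$ is a flat map from it to the affine line. All the fibres are reduced, because the two monomials are squarefree and involve disjoint sets of variables. The product of these maps over all free cycles is again flat with reduced fibres. The scheme defined by (c) and (d) is the inverse image of the reduced scheme defined by the monomials $\mu_Z\mu_{Z'}$. It is therefore reduced, by \cite[Corollary to Theorem 23.9]{Ma}.
\end{proof}

By Lemma \ref{alg} and Proposition \ref{KS}, the ideal $I=\bigcap_SK_S$ is radical. This proves Theorem \ref{ell}. Together with Theorem \ref{nilp} for $m=1$, it gives Theorem \ref{main}.

\end{document}
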